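# The spectral clique density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $r\ge3$, Wu and Lu determined the largest spectral radius of an $n$-vertex graph with fewer than $qc_r(n)$ copies of $K_{r+1}$ when $q<n/r$, that is, for clique budgets up to about $(n/r)^r$. We treat all budgets up to $\binom n{r+1}$. We prove the sharp inequality between the spectral radius and the number of copies of $K_{r+1}$, valid for every graph, and find the cases of equality. This is a spectral analogue of Reiher's clique density theorem. It determines the largest spectral radius to within an additive error of $3$ for every $n$ and every budget. We also find the unique extremal graph, for both the strict and the non-strict problem, at linearly many budgets reaching order $n^{r+1}$. The corresponding inequality for triangles is false.

## 1. Introduction

Throughout, $r\ge3$ and $s=r+1$. We write $\lambda(G)$ for the adjacency spectral radius of $G$, $N_s(G)$ for its number of $s$-cliques, and $T_{n,k}$ for the Turán graph. Put
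$$\Lambda_s(n,t)=\max\{\lambda(G): |V(G)|=n,\ N_s(G)\le t\}.$$

### Known results

Let $c_r(n)\sim(n/r)^{r-1}$ be the least number of $s$-cliques created by adding an edge to $T_{n,r}$. Extending work of Fang, Li, Lin and Ma [3], Wu and Lu [12, Theorems 1.1 and 1.2] determined $\Lambda_s(n,t)$ and the extremal graphs for $t=qc_r(n)-1$ (the strict problem) and $t=qc_r(n)$ (the non-strict problem), where $1\le q<n/r$ and $n$ is large. They also found $\Lambda_s(n,t)$ up to $o(1)$ for $t=O(n^r)$. Chen and Li [2] proved sharp counting results when $\lambda(G)$ exceeds $\lambda(T_{n,r})$ by $O(n^{-1/2})$.

All these results concern the window $\lambda(G)=(1-1/r)n+O(1)$. Beyond it, the best bound we know of is that of Bollobás and Nikiforov [1]:
$$N_s(G)\ge\Big(\frac{\lambda(G)}n-1+\frac1r\Big)\frac{r(r-1)}{r+1}\Big(\frac nr\Big)^{r+1}.\tag{1}$$

With the number of edges in place of $\lambda(G)$, the asymptotically sharp bound was conjectured by Lovász and Simonovits [6] and proved by Razborov [10], Nikiforov [8] and Reiher [11]. It does not imply a spectral bound, because the inequality $\lambda(G)\ge2e(G)/n$ points the wrong way.

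### New results

Let $k\ge1$ be an integer, and let $0\le b\le a$ satisfy $ka+b=1$. Let $\lambda$ be the larger root of $\lambda^2=(k-1)a\lambda+kab$, and set
$$h_s(\lambda)=\binom ks a^s+\binom k{s-1}a^{s-1}b .$$
As $b$ grows from $0$ to $1/(k+1)$, the root $\lambda$ increases through $I_k=[1-\frac1k,\,1-\frac1{k+1}]$. With $h_s(1)=1/s!$, this defines a continuous function on $[0,1]$. It vanishes on $[0,1-1/r]$ and increases strictly on $[1-1/r,1]$. Let $\psi_s$ be its inverse on the latter interval.

**Theorem 1.** *Let $s\ge4$. Every graph $G$ on $n$ vertices satisfies*
$$N_s(G)\ge h_s\big(\lambda(G)/n\big)\,n^s .$$
*If $\lambda(G)\ge(1-1/r)n$, equality holds if and only if $G$ is complete multipartite and all its parts have the same size, except possibly one smaller part.*

**Corollary 2.** *For all $n\ge s\ge4$ and all $0\le t\le\binom ns$,*
$$n\,\psi_s(t/n^s)-3<\Lambda_s(n,t)\le n\,\psi_s(t/n^s).$$

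For $0\le p\le n/(k+1)$, let $L_{n,k,p}=\overline{K_p}\vee T_{n-p,k}$, where $\vee$ denotes the join. Let $B_{m,r}$ be the complete $r$-partite graph obtained from $T_{m,r}$ by moving one vertex between two parts of equal size, this size being as large as possible.

**Theorem 3.**

(i) *Fix $k\ge r\ge3$. For all large $n$ and all $0\le p\le n/(k+1)$, the graph $L_{n,k,p}$ is the unique $n$-vertex graph of largest spectral radius with at most $N_s(L_{n,k,p})$ copies of $K_s$.*

(ii) *Fix $r\ge3$ and $\varepsilon>0$. There is $p_0$ such that, whenever $p_0\le p\le(\frac1{r+1}-\varepsilon)n$, the graph $\overline{K_p}\vee B_{n-p,r}$ is the unique $n$-vertex graph of largest spectral radius with fewer than $N_s(L_{n,r,p})$ copies of $K_s$.*

**Comparison with earlier work.** We have $N_s(L_{n,r,1})=qc_r(n)$ for $q=\lceil n/r\rceil-1$. So the whole range of the main theorem of [12] lies between $p=0$ and $p=1$, with $k=r$. Corollary 2 covers every $q$, and Theorem 3 gives exact answers for $p$ up to order $n$. We do not determine the exact extremal graphs at the budgets in between, and for $t=O(n^r)$ the results of [12] are more precise than Corollary 2.

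The right derivative of $h_s$ at $1-1/r$ is $\frac{r-1}{2r-1}r^{1-r}$, which is $\frac{r(r+1)}{2r-1}$ times the slope in (1). Theorem 1 also shows that $\lambda(G)\ge(1-1/k)n$ forces $N_s(G)\ge\binom ks(n/k)^s$.

**Triangles.** The hypothesis $s\ge4$ is necessary. The graph $K_{n/4}\vee K_{3n/8,3n/8}$ has spectral radius $(3/4+o(1))n$, as does $T_{n,4}$. Its triangle density tends to $47/128$, whereas that of $T_{n,4}$ tends to $48/128$.

**Method.** We vary the vertex weights of a minimal counterexample, as in [8, 10, 11], and use an eigenvector form of the clique counting in [1]. The main point is to show that the Perron vector of the counterexample is nowhere larger than the maximum of the Perron vector of the expected optimum. A third-moment argument then finishes the proof.

## 2. Preliminaries

We use graphons; see [5]. For a graphon $W$, let $t_j(W)$ be the homomorphism density of $K_j$, and let $\lambda(W)$ be the largest eigenvalue of its integral operator. Both are continuous on the compact space of graphons. The graphon of an $n$-vertex graph $G$ has $t_j=j!N_j(G)/n^j$ and largest eigenvalue $\lambda(G)/n$.

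A complete multipartite graph or graphon with part sizes $n_i$ has spectral radius determined by
$$\sum_i\frac{n_i}{\lambda+n_i}=1,\tag{2}$$
and Perron vector $\lambda/(\lambda+n_i)$ on the $i$th part.

Let $L_\lambda$ be the complete multipartite graphon with $k$ large parts of measure $a$ and one small part of measure $b$. Then $\lambda(L_\lambda)=\lambda$ and $t_s(L_\lambda)=s!\,h_s(\lambda)$.

We use the clique-to-clique density theorem of Ma, Wang and Zhu [7, Theorem 1.2]; see also [13]. It says that, for $j<s$, the graphons $L_\lambda$ minimise $t_s$ given $t_j$. The case $j=2$ is Reiher's theorem. We need the following form.

**Theorem A.** *Let $2\le j<s$ and $1-\frac1{s-1}\le\lambda<1$. If $t_s(W)\le t_s(L_\lambda)$, then $t_j(W)\le t_j(L_\lambda)$.*

For $k\ge2$ put
$$\alpha=\frac{\lambda}{\lambda+a},\qquad \beta=\frac\lambda{\lambda+b}.$$
The Perron function $x_L$ of $L_\lambda$ equals $\alpha$ on the large parts and $\beta$ on the small part. Put $M_0=\int x_L^2$. By (2), $\int x_L=\lambda$ and
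$$\beta=k(1-\alpha),\qquad a=\lambda\frac{1-\alpha}\alpha,\qquad b=\lambda\frac{1-\beta}\beta,\qquad a-b=\lambda\frac{\beta-\alpha}{\alpha\beta}.\tag{3}$$
Since $\alpha\le\lambda\le\beta\le1$, it follows that
$$\frac{k-1}k\le\alpha\le\frac k{k+1}\le\beta,\qquad \lambda\ge1-a\ge(k-1)a,\qquad \alpha+\beta\ge\frac{2k}{k+1}.\tag{4}$$

Put $E=\binom{k-1}{s-2}a^{s-2}$. For fixed $k$, differentiation gives
$$\frac{d\lambda}{db}=\frac{\lambda(\beta^2-\alpha^2)}{M_0},\qquad \frac{dh_s}{db}=(a-b)E,\qquad h_s'(\lambda)=\frac{EM_0}{\alpha\beta(\alpha+\beta)}.\tag{5}$$
Thus $h_s$ is $C^1$ on each closed interval $I_k$. At $\lambda=k/(k+1)$ with $k\ge r$, the ratio of its right derivative to its left derivative is
$$\frac k{k-s+2}\cdot\frac{2\lambda^2}{1+\lambda}>\frac{k}{k-2}\lambda^2>1 .$$
At $1-1/r$ the left derivative is zero and the right derivative is positive. So *at every corner of $h_s$, the right derivative exceeds the left derivative.*

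**Proof of Corollary 2 from Theorem 1.** The upper bound is immediate. For the lower bound, regard $\lambda$ as a decreasing function of $a$. For $a\le1/2$, (3)–(5) and $M_0\ge\lambda^2$ give
$$\Big|\frac{d\lambda}{da}\Big|\le k(\beta-\alpha)\frac{\alpha+\beta}\lambda\le 1+\frac1\lambda\le3 .$$
Let $a\le1/3$ correspond to $\psi_s(t/n^s)$. Take the complete multipartite graph with as many parts of size $\lceil an\rceil\le n/2$ as possible and at most one smaller part. It has at most $t$ copies of $K_s$, and its spectral radius exceeds $n\psi_s(t/n^s)-3$. ∎

## 3. Proof of Theorem 1

We prove the graphon version, which contains Theorem 1.

**Theorem 1′.** *Every graphon satisfies $t_s(W)\ge s!\,h_s(\lambda(W))$. If equality holds and $1-1/r\le\lambda(W)<1$, then $W$ is $L_{\lambda(W)}$ up to relabelling and null sets.*

By compactness, $t_4(W)-24h_4(\lambda(W))$ attains its minimum, which is at most $0$. It suffices to prove:

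$(*)$ *Every minimiser $W$ with $2/3\le\lambda(W)<1$ is $L_{\lambda(W)}$.*

Indeed, the functional is nonnegative when $\lambda(W)<2/3$, and also when $\lambda(W)=1$, since then $W=1$. So $(*)$ gives the case $s=4$. Now let $s>4$, let $\lambda=\lambda(W)\in[1-1/r,1)$, and suppose $t_s(W)\le t_s(L_\lambda)$. Theorem A gives $t_4(W)\le t_4(L_\lambda)$, so $W$ is $L_\lambda$.

### Notation

Fix a minimiser $W$ as in $(*)$. Write $\lambda=\lambda(W)$, $t_j=t_j(W)$ and $L=L_\lambda$, with parameters $k\ge3$ and $0\le b<a$. Since $t_4\le t_4(L)$, Theorem A gives
$$t_3\le t_3(L),\qquad \Delta:=t_2(L)-t_2\ge0 .$$

Let $U=1-W$, and let $x\ge0$ be a Perron function of $W$ with $\int x=\lambda$. Then
$$Wx=\lambda x,\qquad Ux=\lambda(1-x),\qquad 0\le x\le1 .$$
Define
$$M=\int x^2,\qquad Q=M-M_0,\qquad Q_-=\max(-Q,0),$$
$$\gamma=\max(\beta,\operatorname{ess\,sup}x),\qquad \eta=\gamma-\beta,$$
$$S=\frac1\lambda\iiint W(u,v)U(u,z)U(v,z)\,x(z)\ge0,\qquad D=\frac{\alpha\beta}\lambda(\Delta+S)\ge0 .$$
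We will show that $\eta=D=Q=0$. We also use the constants
$$P=(k-1)(k-2)a^2,\qquad A=\frac{3P\lambda}{\alpha\beta(\alpha+\beta)},\qquad \rho=\frac P{\lambda^2},\qquad V=b(\beta-\alpha)^2 .$$

An affine function of $x$ has the same integral as that function of $x_L$. Hence, with $f(x)=(x-\alpha)(x-\beta)$,
$$\int f(x)=Q,\qquad \int(x-\alpha)^2=V+Q.\tag{6}$$

We record three estimates:
$$\frac\rho{\beta^2}\le\frac{k-2}{k\alpha}\le1,\qquad \rho\le M(\alpha+\beta),\qquad V\le\frac{\beta-\alpha}{4k^2}.\tag{7}$$
The first follows from $\rho=(k-1)(k-2)\beta^2/(k\alpha)^2$ and $k\alpha\ge k-1$. For the second, use $\rho\le\frac{k-2}{k-1}\le\lambda$, $M\ge\lambda^2$ and $\lambda(\alpha+\beta)\ge1$. For the third, use $b\le1-\beta$ and $(1-\beta)(\beta-\alpha)\le(1-\alpha)^2/4$.

### Step 1. The first-order condition

Let $\tau(v)$ be the density of $K_4$ rooted at $v$, so $\int\tau=t_4$. Let $w$ be bounded with $\int w=0$, and reweight the underlying measure by $1+\epsilon w$. This changes $t_4$ by $4\epsilon\int w\tau+O(\epsilon^2)$. It changes the Rayleigh quotient of $x$ by $\epsilon\lambda\int wx^2/M+O(\epsilon^2)$.

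Let $h_4'$ denote the right derivative. The function $h_4$ is nondecreasing, and the corner property gives $h_4(\lambda+\delta)\ge h_4(\lambda)+h_4'(\lambda)\delta+o(\delta)$ for both signs of $\delta$. By (5), $24\lambda h_4'(\lambda)=4AM_0$. Minimality therefore gives $\int w(\tau-AM_0x^2/M)=0$ for every $w$. Hence
$$\tau=t_4-AM_0+AM_0\,x^2/M\quad\text{a.e.}$$

In $L$, the rooted density $\tau_L$ is $kaP$ on the small part and $kaP-3P(a-b)$ on the large parts. Since $3P(a-b)=A(\beta^2-\alpha^2)$, we have $\tau_L=C+Ax_L^2$ with $C=kaP-A\beta^2$. Integrating gives $C=t_4(L)-AM_0$. As $t_4\le t_4(L)$,
$$\tau\le C+A\frac{M_0}Mx^2\quad\text{a.e.}\tag{8}$$
Using $\tau\ge0$, $ka=\lambda\beta/\alpha$ and $\beta\ge3/4$, we obtain
$$\frac{M_0}Mx^2\ge\beta^2\Big(1-\frac{\alpha+\beta}3\Big)\ge\frac{\beta^2(3-2\beta)}3>\frac14 .\tag{9}$$

### Step 2. Counting cliques with Perron weights

Let $Y_j=\int x(v_1)\prod_{1\le i<l\le j}W(v_i,v_l)$. Then $Y_2=\lambda^2$ and $Y_4=\int x\tau$. We have
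$$W(u,z)W(v,z)=W(u,z)+W(v,z)-1+U(u,z)U(v,z),$$
$$\prod_{i=1}^3W(v_i,z)\ge\sum_{i=1}^3W(v_i,z)-2 .$$
Multiply by $x(z)$ and integrate over $z$, and then over edges and triangles respectively. This gives
$$Y_3=2\lambda^3-\lambda t_2+\lambda S,\qquad Y_4\ge3\lambda Y_3-2\lambda t_3 .$$
For $L$, both hold with equality and $S=0$. Since $t_3\le t_3(L)$, we get
$$Y_4-Y_4(L)\ge3\lambda^2(\Delta+S).$$

On the other hand, let $c_0=\int x_L^3/M_0\in[\alpha,\beta]$ and $c=\alpha+\beta-c_0\in[\alpha,\beta]$. By (8),
$$Y_4-Y_4(L)\le\frac{AM_0}M\int(x^3-c_0x^2)=\frac{AM_0}M\int f(x)(x+c).$$
The equality holds because the integrands differ by an affine function and both integrals vanish for $x_L$. Combining the two bounds and using (6),
$$D\le\frac{\rho M_0}{M(\alpha+\beta)}\big((\alpha+c)Q+R\big),\qquad R:=\int(x-\alpha)^2(x-\beta)\le\eta(V+Q).\tag{10}$$

### Step 3. Positive $Q$ forces a deficit

Put $\kappa=\frac{k-1}{k-2}$. We claim that
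$$Q>0\ \Longrightarrow\ \beta Q\le\alpha\kappa D+\eta V.\tag{11}$$

Suppose $Q>0$. Then $x>1/2$ by (9). Since $0\le x\le1$,
$$\int W(u,v)U(z,v)\,dv\ge\int\big(W(u,v)-W(z,v)\big)x(v)\,dv=\lambda\big(x(u)-x(z)\big).$$
With $\Omega=\{(u,z):x(u)>x(z)\}$, it follows that
$$S\ge\iint_\Omega U(u,z)\,x(z)\big(x(u)-x(z)\big).$$
By $Ux=\lambda(1-x)$ and symmetry,
$$\lambda\int\frac{1-x}x-(1-t_2)=\iint_\Omega U(u,z)\frac{(x(u)-x(z))^2}{x(u)x(z)} .$$
The left side vanishes for $L$, and $f(x)/(\alpha\beta x)-1/x$ is affine. So the left side equals $\frac\lambda{\alpha\beta}\int f(x)/x-\Delta$.

For $0<y<y'\le1$,
$$\frac{(y'-y)^2}{y'y}-\kappa y(y'-y)=(y'-y)\Big(\frac1y-\frac1{y'}-\kappa y\Big)\le y'(1-y)\frac{(1-y-\kappa y^2)_+}y .$$
Apply this with $y'=x(u)$ and $y=x(z)$, integrate against $U$, and use $Ux=\lambda(1-x)$ again. As $\kappa\ge1$, we obtain
$$\int\frac{f(x)}x\le\kappa D+\alpha\beta\int\frac{(1-x)^2(1-x-\kappa x^2)_+}x .\tag{12}$$

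To absorb the last term, we show that for $1/2\le y\le1$,
$$\alpha^2\beta(1-y)^2(1-y-\kappa y^2)_+\le(y-\alpha)^2(\beta-y)_+ .\tag{13}$$
The left side is zero if $y\ge\alpha\ge2/3$, so let $y<\alpha$. Put $\theta=2\frac{1-\alpha}\alpha+\frac{1-\beta}\beta$. With $\beta=k(1-\alpha)$, this is a convex function of $\alpha\in[\frac{k-1}k,\frac k{k+1}]$, with endpoint values $\frac2{k-1}$ and $\frac3k$. Hence
$$\theta\le3/k\le\kappa/2\le\kappa y,$$
where the middle inequality is $(k-3)(k-4)\ge0$. The inequality $\prod(1-u_i)\ge1-\sum u_i$ for $u_i\in[0,1]$ now gives
$$\frac{(1-y/\alpha)^2(1-y/\beta)}{(1-y)^3}\ge1-\frac{\theta y}{1-y}\ge\frac{1-y-\kappa y^2}{1-y},$$
which is (13).

Finally, $\alpha f(x)/x=f(x)-(x-\alpha)^2(x-\beta)/x$. So (12), (13) and (6) yield
$$\alpha\kappa D\ge Q-\int\frac{(x-\alpha)^2(x-\beta)_+}x\ge Q-\frac\eta\gamma(V+Q).$$
Multiplying by $\gamma\le1$ proves (11).

### Step 4. An upper bound for $D+Q_-$

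We claim that
$$D+Q_-\le2k\eta V\le\tfrac16\,\eta(\beta-\alpha).\tag{14}$$
The second inequality follows from (7).

If $Q\le0$, then (10) and $D\ge0$ give $Q_-\le(\alpha+c)Q_-\le R\le\eta V$. By (7) and $M_0\le1$, they also give $D\le R\le\eta V$.

If $Q>0$, then (10), (11) and (7) give
$$D\le\frac{\rho}{\alpha+\beta}\big((\alpha+\gamma)Q+\eta V\big)\le\frac\rho\beta(Q+\eta V)\le\frac\rho{\beta^2}(\alpha\kappa D+2\eta V)\le\frac{k-1}kD+2\eta V .$$
This proves (14) in both cases.

### Step 5. The neighbourhood of a vertex of largest weight

We claim that
$$D+Q_-\ge\tfrac14\,\eta(\gamma-\alpha).\tag{15}$$

We may assume $\eta>0$. Choose points $v_i$ with $x(v_i)\to\gamma$ at which (8) and the eigenvalue equation hold. Let $N:[0,1]\to[0,1]$ be a weak-$*$ limit of a subsequence of the functions $W(v_i,\cdot)$. Then $\int Nx=\lambda\gamma$, and by (8),
$$\tau_N:=\iiint N(u)N(v)N(z)W(u,v)W(u,z)W(v,z)\le kaP+A(\gamma^2-\beta^2)+\frac{AQ_-}M.\tag{16}$$

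Define $y\in[0,b)$ by $\gamma=\lambda/(\lambda+y)$. Put $d=\int N$ and $\xi=1-y-\lambda$. We have $\int Nx=\lambda\gamma$, $\int(1-N)x=\gamma y$ and $x\le\gamma$. Hence $\lambda\le d\le1-y$. Write $d=1-y-e$ with $e\ge0$.

*Edges in $N$.* Since $U1\ge Ux/\gamma$, the degree function satisfies $W1\le\xi+\lambda x/\gamma$. Therefore
$$T:=\iint N(u)N(v)W(u,v)\ge t_2-2\int(1-N)\,W1\ge T_0-\Delta-2\xi e,$$
where $T_0=t_2(L)-2y(1-y)$ and $t_2(L)=1-a+b(a-b)$.

*Triangles in $N$.* Put $m=1-a-y$. Goodman's argument [4], based on $W(u,z)W(v,z)\ge W(u,z)+W(v,z)-1$, gives
$$\tau_N\ge2\int N\,(WN)^2-dT\ge(4m-d)T-2m^2d .$$
The second inequality uses $(WN)^2\ge2m\,WN-m^2$.

By (4), $(k-1)a\le m\le\lambda\le d$ and $0\le\xi\le a\le m/2$. In particular $m\ge1/2$ and $0<4m-d\le3m\le3\lambda$. Hence
$$\tau_N+3\lambda\Delta\ge\Gamma+e\big(T_0+2m^2-2\xi(4m-d)\big),$$
where $\Gamma=(4m-1+y)T_0-2m^2(1-y)$. The coefficient of $e$ is at least
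$$T_0-m^2=am+b(a-b)-y(a-y)\ge0 .$$
Expanding $\Gamma$, with $ka=1-b$ and $P=(1-a-b)(1-2a-b)$, we find
$$\tau_N+3\lambda\Delta\ge\Gamma=kaP+(b-y)\big[3P+2b(a-b)+(a-y)(6-8a-4b-4y)\big].\tag{17}$$

*Comparison.* We have $\gamma-\beta=(b-y)\beta\gamma/\lambda$ and $\gamma-\alpha=(a-y)\alpha\gamma/\lambda$. Using $\alpha+\beta\ge3/2$ and $P/\lambda\le(k-2)a$,
$$A(\gamma^2-\beta^2)=3P(b-y)\Big[1+\frac{(a-y)\gamma}\lambda\Big(1+\frac\gamma{\alpha+\beta}\Big)\Big]\le(b-y)\big[3P+5(k-2)a(a-y)\big].$$
Also, as $y\le b$ and $ka+b=1$,
$$6-8a-4b-4y-5(k-2)a\ge ka+2(a-b)\ge\tfrac34 .$$
So (16) and (17) give
$$\tfrac34(b-y)(a-y)\le3\lambda\Delta+AQ_-/M .$$
Multiply by $\alpha\beta/(3\lambda^2)$ and use (7):
$$\frac{\eta(\gamma-\alpha)}{4\gamma^2}\le D+\frac{\lambda\rho}{M(\alpha+\beta)}Q_-\le D+Q_- .$$
Since $\gamma\le1$, this proves (15).

### Step 6. Conclusion

Together, (14) and (15) force $\eta=0$, and then $D=Q_-=0$. By (11), $Q=0$. Now (10) gives $R=0$. Since $x\le\beta$, it follows that $x\in\{\alpha,\beta\}$ a.e. As $\int x=\lambda$, the set $\{x=\beta\}$ has measure $b$. In particular $0<x<1$ a.e., so almost every row of $U$ is nonzero.

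Since $S=0$, for almost every $(u,z)$ with $U(u,z)>0$ we have
$$W(u,\cdot)U(z,\cdot)=W(z,\cdot)U(u,\cdot)=0\quad\text{a.e.}$$
The rows of $u$ and $z$ are therefore equal and $\{0,1\}$-valued. Group the points into classes with equal rows. Then $U$ vanishes between different classes. By symmetry it is constant on each class, and hence equals $1$ there.

So $W$ is complete multipartite. By the formula for the Perron vector, every part has measure $a$ or $b$, and $\{x=\beta\}$ is a single part of measure $b$. Thus $W$ is $L$. ∎

## 4. Linear stability

Fix $k\ge r$. By the corner property, there is a $C^1$ function $H$ on $[0,1]$ with $H'>0$, such that $H=h_s$ on $I_k$ and $H<h_s$ elsewhere. For an $n$-vertex graph put
$$\Phi(G)=N_s(G)-n^sH(\lambda(G)/n).$$
By Theorem 1, $\Phi\ge0$. Let $\operatorname{ed}(G)$ be the least number of pairs whose adjacency must be changed to make $G$ complete $(k+1)$-partite, with empty parts allowed.

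**Proposition 4.** *There is $c_1>0$ such that $\Phi(G)\ge c_1n^{s-2}\operatorname{ed}(G)$ for all graphs of sufficiently large order $n$.*

As in the method of perfect stability [9], we first check that the optimum is strict with respect to single vertices and single pairs.

Fix $\lambda\in I_k$, with parameters $0\le b\le a$. Call a sequence of graphs *close to $L_\lambda$* if its members differ in $o(n^2)$ pairs from complete multipartite graphs with parts $V_0,\dots,V_k$, where $|V_0|=bn+o(n)$ and $|V_i|=an+o(n)$ for $i\ge1$. The *profile* of a vertex $v$ is the vector $z$ with $z_i=|N(v)\cap V_i|/n$.

Let $z^{(i)}$ be $(b,a,\dots,a)$ with coordinate $i$ replaced by $0$. Write $e_j$ for the elementary symmetric polynomials, and put
$$\mu=\frac{H'(\lambda)}{M_0}=\frac E{\alpha\beta(\alpha+\beta)},\qquad \chi(z)=\frac{\beta z_0+\alpha(z_1+\dots+z_k)}\lambda,$$
$$\phi(z)=e_{s-1}(z)-\mu\lambda\chi(z)^2 .$$

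**Lemma 5.** *Let $G$ be close to $L_\lambda$.*

(a) *Deleting all edges at a vertex of profile $z$ changes $\Phi$ by $-(\phi(z)+o(1))n^{s-1}$.*

(b) *Every minimiser of $\phi$ on $[0,b]\times[0,a]^k$ is one of $z^{(0)},\dots,z^{(k)}$.*

(c) *Suppose that, for each $i$, every vertex of $V_i$ has profile $z^{(i)}+o(1)$. Then deleting an edge inside a part, or adding a missing edge between parts, lowers $\Phi$ by $\Omega(n^{s-2})$.*

*Proof.* (a) The adjacency matrix differs by $o(n)$ in norm from that of the complete multipartite graph, whose spectral gap is $\Omega(n)$. So the Perron vector $x$, scaled to have sum $\lambda n$, is within $o(\sqrt n)$ in $\ell^2$ of the vector equal to $\beta$ on $V_0$ and $\alpha$ elsewhere. The eigenvalue equation then gives $x_v=\chi(z)+o(1)$ for every vertex $v$ of profile $z$.

For two such graphs $G,G'$ with Perron vectors $x,x'$,
$$(\lambda(G)-\lambda(G'))\,x^{\mathsf T}x'=x^{\mathsf T}(A_G-A_{G'})x',\qquad x^{\mathsf T}x'=(M_0+o(1))n .$$
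Hence isolating $v$ lowers the spectral radius by $\lambda\chi(z)^2/M_0+o(1)$. It destroys $(e_{s-1}(z)+o(1))n^{s-1}$ cliques, which proves (a). The same identity shows that adding an edge $uv$ raises the spectral radius by
$$\frac{2x_ux_v+o(1)}{M_0n}.\tag{18}$$

(b) The function $\phi$ is strictly concave in each coordinate, so its minimisers are corners of the box. Consider a corner at which $j$ of $z_1,\dots,z_k$ equal $a$, and put $w=j+z_0/a$. Then $\chi(z)\ge w(1-\alpha)$.

Suppose $w\le k-1$, and raise $j$ by one. The term $e_{s-1}$ grows by $a\,e_{s-2}(z)\le Ea\frac w{k-1}$, by convexity of $i\mapsto\binom i{s-2}$. The term $\mu\lambda\chi^2$ grows by at least
$$\mu\lambda(1-\alpha)^2(2w+1)=Ea\,\frac{2w+1}{k+(k-1)\beta}\ge Ea\,\frac{2w+1}{2k-1}\ge Ea\,\frac w{k-1}.$$
So $\phi$ strictly decreases, unless $b=0$ and $w=k-1$.

This leaves only the vectors $z^{(i)}$ and, when $b>0$, the vector $(b,a,\dots,a)$. By (4),
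$$\frac{2\beta}{\alpha(\alpha+\beta)}\le\frac{1+\beta}{\alpha(\alpha+\beta)}\le\frac1{\alpha^2}<\frac k{k-2}\le\frac k{k-s+2}.\tag{19}$$
Hence, for $b>0$,
$$\phi(b,a,\dots,a)-\phi(z^{(0)})=bE\Big(\frac k{k-s+2}-\frac{1+\beta}{\alpha(\alpha+\beta)}\Big)>0 .$$

(c) Put
$$\nu=1-\frac{s-2}{k-1}\cdot\frac{a-b}a,\qquad \omega=\frac{2\alpha}{\beta(\alpha+\beta)}.$$
By direct counting and (18), adding an edge raises the two terms of $\Phi$ by the following multiples of $En^{s-2}$, up to $o(1)$.

| position of the edge | $N_s$ | $n^sH(\lambda(G)/n)$ |
|---|---|---|
| between $V_0$ and a large part | $1$ | $\frac2{\alpha+\beta}$ |
| between two large parts | $\nu$ | $\omega$ |
| inside a large part | $1+\frac{s-2}{k-s+2}\cdot\frac ba$ | $\omega$ |
| inside $V_0$ | $\frac k{k-s+2}$ | $\frac{2\beta}{\alpha(\alpha+\beta)}$ |

We need the first entry to be strictly smaller in rows 1 and 2, and strictly larger in rows 3 and 4. Row 1 is clear, and row 4 is (19).

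For row 2, note that $\alpha/\beta=1-\frac{a-b}{\lambda+a}$ and $\lambda+a\ge ka$. Thus
$$\omega>\alpha\omega\ge(\alpha/\beta)^2\ge1-\frac{2(a-b)}{ka}\ge\nu,\tag{20}$$
and the last inequality is strict if $b<a$.

For row 3, we have $\omega\le1/\beta\le1+\frac b{(k-1)a}$, which suffices if $b>0$. If $b=0$, then $\omega<1$. ∎

**Proof of Proposition 4.** Suppose the statement is false. Then there are $\epsilon_n\to0$, along a sequence of orders $n\to\infty$, such that $\Phi-\epsilon_nn^{s-2}\operatorname{ed}$ has a negative minimum over $n$-vertex graphs. Let $G$ attain it. Then $\Phi(G)=o(n^s)$.

By compactness and Theorem 1′, a subsequence converges to some $L_\lambda$ with $\lambda\in I_k$. Since the limit is a $\{0,1\}$-valued step function, $G$ is close to $L_\lambda$.

Changing the neighbourhood of one vertex changes $\operatorname{ed}$ by at most $n$. By minimality and Lemma 5(a,b), every vertex has profile $z^{(i)}+o(1)$ for some $i$, uniformly. Reassign each vertex to the corresponding part $V_i$. This moves only $o(n)$ vertices, so Lemma 5(c) applies to the new partition.

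Changing one pair changes $\operatorname{ed}$ by at most $1$. By minimality, $G$ therefore has no edge inside a part and no missing edge between parts. Thus $\operatorname{ed}(G)=0$, and the minimum equals $\Phi(G)\ge0$, a contradiction. ∎

## 5. Proof of Theorem 3

Let $t=N_s(L_{n,k,p})$, with $k=r$ in (ii), and let $J$ be the graph claimed to be extremal. It satisfies the clique constraint: in (ii), unbalancing two equal parts lowers the product of the part sizes.

Suppose the theorem fails. Then there is a sequence of graphs $G\not\cong J$ that satisfy the constraint and have $\lambda(G)\ge\lambda(J)$. Here $n\to\infty$, and in (ii) also $p\to\infty$. Pass to a subsequence with $p/n\to b$, and let $a,\lambda,\alpha,\beta$ be the corresponding parameters.

### Reduction to boundedly many edits

Let $K$ be complete multipartite, with smallest part $n_0=bn+o(n)$ and other parts $n_1,\dots,n_k=an+o(n)$. Put
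$$\bar n=\frac{n-n_0}k,\qquad \sigma(K)=\sum_{i\ge1}(n_i-\bar n)^2 .$$
Let $\bar N(n_0)$ and $\bar\lambda(n_0)$ be the values of $e_s$ and of the root of (2) at $(n_0,\bar n,\dots,\bar n)$. Taylor expansion at this point gives
$$N_s(K)=\bar N(n_0)-\tfrac12(\nu E+o(1))\,n^{s-2}\sigma(K),\qquad \lambda(K)=\bar\lambda(n_0)-\frac{\alpha^3+o(1)}{M_0n}\,\sigma(K).\tag{21}$$
Since $\bar N(n_0)=n^sH(\bar\lambda(n_0)/n)$, it follows that
$$\Phi(K)=\tfrac12E\,(\alpha\omega-\nu+o(1))\,n^{s-2}\sigma(K).\tag{22}$$

In particular, $\Phi(J)$ and $t-N_s(J)$ are $O(n^{s-2})$. Hence $0\le\Phi(G)=O(n^{s-2})$ and $\lambda(G)=\lambda(J)+O(1/n)$.

By Proposition 4, $G$ arises from a complete $(k+1)$-partite graph $K$ by changing $\ell=O(1)$ pairs. By Theorem 1′, the part sizes of $K$ are as above. Lemma 5(c) gives a constant $c_2>0$ with
$$\Phi(G)\ge\Phi(K)+c_2\,\ell\, n^{s-2}.\tag{23}$$

If $b<a$, then (20), (22) and (23) give $\sigma(K)=O(1)$. Hence $\bar\lambda(n_0)=\bar\lambda(p)+O(1/n)$. By (5), the derivative of $\bar\lambda$ is bounded away from zero between $n_0$ and $p$. Therefore, when $b<a$,
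$$n_0=p,\qquad \sigma(K)=\sigma(L_{n,k,p})+2j,\tag{24}$$
where $j\ge0$ is a bounded integer, and $j=0$ only if $K\cong L_{n,k,p}$.

### Part (i)

Here $\Phi(G)\le\Phi(J)$. If $b<a$, then (22)–(24) force $j=\ell=0$. So $G\cong J$, a contradiction.

Now let $b=a=1/(k+1)$. Then $\alpha\omega=\nu=1$, so $\Phi(J)=o(n^{s-2})$, and (23) gives $G=K$.

We have $n_0\ge p$. Otherwise $J$ could be reached from $K$ by repeatedly moving a vertex to a part that is smaller by at least two. Each such move strictly raises the root of (2).

Let $m=\lfloor(n-p)/k\rfloor$, so the part sizes $l_i$ of $J$ lie in $\{p,m,m+1\}$. Put
$$Y=\sum n_i^2-\sum l_i^2,\qquad Z=\sum(n_i-p)(n_i-m)(n_i-m-1).$$
Every term of $Z$ is nonnegative. Newton interpolation at $p,m,m+1$ therefore shows that, for smooth $g$,
$$\sum g(n_i)-\sum g(l_i)=\tfrac12g''(y_1)\,Y+\tfrac16g'''(y_2)\,Z\tag{25}$$
for some $y_1,y_2=an+o(n)$.

First take $g(y)=y/(\lambda(J)+y)$. The left side of (25) is nonnegative, and $\lambda(J)+an=n+o(n)$. Hence
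$$Y\le(1+o(1))Z/n .$$

Next put $\delta_i=n_i-an=o(n)$ and $P_d=\sum\delta_i^d$, so that $P_1=0$. By (25), in passing from $J$ to $K$:

- $P_2$ changes by $Y$;
- $P_3$ changes by $Z+o(n)Y$;
- $P_d$ changes by $o(n^{d-2})Y+o(n^{d-3})Z$ for $d\ge4$.

We have
$$N_s(K)=\sum_{d=0}^s\binom{k+1-d}{s-d}(an)^{s-d}e_d(\delta).$$
Here $e_2=-P_2/2$ and $e_3=P_3/3$, and each $e_d$ is a polynomial in $P_2,\dots,P_d$ of weighted degree $d$. Thus
$$0\ge N_s(K)-N_s(J)=\tfrac12En^{s-2}\Big[-(1+o(1))Y+\Big(\frac{2(s-2)(k+1)}{3(k-1)}+o(1)\Big)\frac Zn\Big].$$
So $Y\ge\frac43Z/n$ for large $n$. The two bounds on $Y$ force $Y=Z=0$.

All $n_i$ therefore lie in $\{p,m,m+1\}$. Their multiplicities are determined by their number, their sum and their sum of squares. Hence $G\cong J$, a contradiction.

### Part (ii)

Here $k=r$ and $b<a$, so (24) holds. Suppose that $G$ arises from $K$ by

- adding $i$ edges inside large parts and $i'$ edges inside $V_0$, and
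- deleting $d$ edges between large parts and $d'$ edges at $V_0$.

Pass to a subsequence on which these numbers and $j$ are constant. Put $\zeta=\beta/\alpha\in[1,3/2]$.

The graph $J$ has $j=1$ and no edits. So (18), (21) and $\lambda(G)\ge\lambda(J)$ give
$$j\alpha+d+d'\zeta\le\alpha+i+i'\zeta^2 .\tag{26}$$
Put $\vartheta=p/\bar n$ and $g=i+ri'-d'$. Counting cliques gives
$$0>\frac{N_s(G)-t}{\bar n^{\,r-1}}=g+\big((r-1)i-j-d\big)\vartheta+O(1/n).\tag{27}$$

If $g<0$, then $d'\zeta\ge1+i+3i'\zeta$, which contradicts (26). So $g\ge0$.

Since $p\to\infty$, we have $1/n=o(\vartheta)$. Also $\vartheta\to b/a$, and $b/a\le\zeta^{-2}$ because $(a-b)(\lambda^2-ab)\ge0$. Dividing (27) by $\vartheta$ therefore gives
$$j+d\ge2i+g\zeta^2 .$$
As $\zeta\ge\alpha\zeta^2$, the left side of (26) is at least
$$\alpha\big(2i+(g+d')\zeta^2\big)\ge3\alpha(i+i'\zeta^2)\ge2(i+i'\zeta^2).$$
Hence $i+i'\zeta^2\le\alpha<1$, so $i=i'=0$. Then (26) gives $d=d'=0$ and $j\le1$. The strict constraint excludes $j=0$.

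Thus $G=K$, and its large parts arise from $T_{n-p,r}$ by moving one vertex between two equal parts. We finish as in [12]. If both sizes $m$ and $m+1$ are available for this move, put $F(y)=y/(\Lambda+y)$ for $\Lambda>0$. Using size $m+1$ instead of size $m$ increases the left side of (2), evaluated at $\Lambda$, by
$$F(m+2)-3F(m+1)+3F(m)-F(m-1)>0 .$$
So the larger size gives the strictly larger spectral radius. Hence $G\cong J$, a contradiction. ∎
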